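\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Asymptotically efficient estimators for self-similar Gaussian noises without spectral regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the parameters of a stationary Gaussian noise with spectral density $\sigma^2\delta^{2H}f_\theta$ from $N$ observations at mesh $\delta$. We assume no smoothness in frequency, no power law and no relation between $N$ and $\delta$. A Whittle-type estimator based on the fast Fourier transform attains the inverse of Whittle's information matrix, with convergence of all moments, uniformly in $\sigma$ and $\delta$, whichever parameters are known. We also find an integrability condition on the score that is necessary and sufficient for the model and all its rearrangements in frequency to be locally uniformly asymptotically normal with that information. Under this condition the estimator is locally asymptotically minimax.
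\end{abstract}

\section{Introduction}
Gaussian noises that are stationary and self-similar are fitted to densely sampled records in finance, hydrology and particle tracking. At sampling interval $\delta$ such a noise has spectral density $\sigma^2\delta^{2H}f_\theta(\lambda)$, where $\theta=(\psi,H)$ contains the Hurst parameter $H$. The likelihood theory for fixed $\delta$ was developed by Fox and Taqqu (1986), Dahlhaus (1989) and Cohen et al.\ (2013). For the fractional Gaussian noise with $\delta\to0$, Kawai (2013) found that diagonal rates give a singular information matrix, and Brouste and Fukasawa (2018) obtained local asymptotic normality (LAN) with non-diagonal rates.

We first recall the theorem that we improve. Fukasawa and Takabatake (2016) assume that $\inf N\delta>0$ and that, for every $\varepsilon>0$,
\begin{equation}\label{power}
f_\theta(\lambda)\ge c_\varepsilon|\lambda|^{-\alpha(\theta)+\varepsilon},\qquad
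|\partial_\theta^kf_\theta(\lambda)|\le C_\varepsilon|\lambda|^{-\alpha(\theta)-\varepsilon}\quad(0\le k\le3),
\end{equation}
with $\alpha$ continuous and $-1<\alpha<1$. They also assume bounds on derivatives in $\lambda$. They build estimators from the Whittle contrast and prove efficiency in Fisher's sense in three cases: $H$ known, $\sigma$ known, and all parameters unknown.

Later work has kept hypotheses of power type. Brouste et al.\ (2020) give a one-step estimator for the fractional Gaussian noise. Takabatake et al.\ (2025) treat the exact likelihood for fixed $\delta$ and all $\alpha<1$, under \eqref{power} and bounds on a derivative in $\lambda$. Chong and Mies (2025) prove LAN for arrays satisfying several such bounds, and Simas and Wallin (2026) for fields with a power spectral tail. An older line of work gives sufficient conditions for LAN in large samples; see Ginovyan (1984), Bakirov (1996) and Solev and Zerbet (2001). In particular Bakirov, for a scalar parameter, already allows a null set of zeros of the spectral density.

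Our results are the following. We suppose that $f_\theta$ is positive almost everywhere, has an integrable majorant and is continuously differentiable in $\theta$ as an element of $L^1$. We also make the usual assumptions on identifiability and information.
\begin{enumerate}
\item One Whittle-type estimator covers every choice of known parameters. It attains Whittle's variance with convergence of all moments, uniformly in $\sigma>0$ and $\delta>0$ (Theorem \ref{main}). A new estimator is needed, since the ordinary Whittle contrast is almost surely infinite already for $f_\theta\asymp|\lambda|$.
\item Whittle's variance is the true lower bound under an integrability condition (A.3) on the score. This condition is \emph{necessary and sufficient} for locally uniform LAN, with Whittle's information, of the model and all its rearrangements in frequency (Theorem \ref{lan}). It therefore cannot be weakened without restricting where on the frequency axis $f_\theta$ takes its values.
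\item The first estimator has a tuning parameter that must grow slowly, at a rate that we do not make explicit. We also give an efficient estimator with no tuning parameter, at the price of one evaluation of the exact score (Theorem \ref{onestep}).
\end{enumerate}
These results apply under \eqref{power} for all $\alpha<1$. They also apply to densities with several poles, with zeros of infinite order, or with no point of continuity. We do not treat an unknown mean, or arrays in which the shape $f_\theta$ changes with $\delta$; in those directions the recent papers above are not superseded.

Several of our tools are known. Tapers whose effect vanishes asymptotically are used by Dahlhaus (1988). Comparing the periodogram with its exact expectation is the debiasing of Sykulski et al.\ (2019). The discretized one-step method is Le Cam's. The variational bound on Christoffel functions is classical (Simon 2008), and the limit in Lemma \ref{trace} is a version of the Szeg\H{o} theorem for preconditioned Toeplitz matrices (Garoni and Serra-Capizzano 2017). The main additions are the variance bound \eqref{key}, the inequality of Lemma \ref{lorenz}, which is in the spirit of Berezin (1972), and the converse in Theorem \ref{lan}.

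Section \ref{model} states the assumptions and Section \ref{examples} verifies them in examples. Section \ref{construction} contains the estimators. Appendix \ref{applem} proves the lemmas on which they rest, and Appendix \ref{applan} characterizes the LAN property.

\section{Model Assumption}\label{model}
The interval $[-\pi,\pi]$ carries the probability measure $d\lambda/2\pi$, to which $\int g$, $|E|$ and $L^q$ refer. Let $T_N(g)=(\int e^{i(s-t)\lambda}g)_{1\le s,t\le N}$. Let $\Theta\subset\R^p$ be compact with nonempty interior $\Theta^\circ$, and let $H$ be the last coordinate of $\theta=(\psi,H)$. We observe
\[
X=(X_1,\dots,X_N)^\T\sim\mathcal N\bigl(0,\sigma^2\delta^{2H}T_N(f_\theta)\bigr).
\]
Limits are taken as $N\to\infty$. The positive numbers $\sigma$ and $\delta$ may depend on $N$ in any way. The letter $K$ always denotes a compact subset of $\Theta^\circ$.

\begin{assump}\label{ass}\rm\mbox{}
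\begin{itemize}
\item[(A.1)] Each $f_\theta$ is even, positive a.e.\ and bounded by a fixed even integrable function $\bar f\ge1$. The map $\theta\mapsto f_\theta\in L^1$ is continuous on $\Theta$ and continuously differentiable on $\Theta^\circ$.
\item[(A.2)] If $\theta\ne\theta'$, then $f_\theta/f_{\theta'}$ is not a.e.\ constant. The score $h_\theta=\nabla f_\theta/f_\theta$ is continuous from $\Theta^\circ$ into $L^2$, and the matrix
\[
\G(\theta)=\frac12\Bigl(\int h_\theta h_\theta^\T-a(\theta)a(\theta)^\T\Bigr),\qquad a(\theta)=\int h_\theta,
\]
is nonsingular on $\Theta^\circ$.
\end{itemize}
\end{assump}

For the lower bound we need one more condition. Put
\[
\rho_\theta(x)=\sup\Bigl\{\int\varphi:\ 0\le\varphi\le1,\ \int\varphi f_\theta\le x\Bigr\},\qquad x\ge0.
\]
This is the largest length of a set of frequencies that carries spectral mass at most $x$. Indeed, by the Neyman--Pearson lemma, for $x\le\int f_\theta$ there are symmetric sets $S_\theta(x)$, increasing in $x$, with $\int_{S_\theta(x)}f_\theta=x$ and $|S_\theta(x)|=\rho_\theta(x)$. The function $\rho_\theta$ is nondecreasing and concave, and
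\begin{equation}\label{rho}
|E|\le\rho_\theta\Bigl(\int_Ef_\theta\Bigr),\qquad \rho_\theta(x)\le\frac xy+|\{f_\theta<y\}|\quad(y>0).
\end{equation}
In particular $\rho_\theta(0+)=0$, so $\rho_\theta$ is countably subadditive.

\begin{assump}\rm\mbox{}
\begin{itemize}
\item[(A.3)] For every $K$,
\[
\lim_{M\to\infty}\ \sup_{\theta\in K}\int_M^\infty t\,\rho_\theta\Bigl(\int_{\{|h_\theta|>t\}}f_\theta\Bigr)\,dt=0.
\]
\end{itemize}
\end{assump}

\begin{rem}\rm
If the factor $\rho_\theta(\cdots)$ is replaced by the smaller number $|\{|h_\theta|>t\}|$, then (A.3) becomes uniform integrability of $|h_\theta|^2$, which follows from (A.2). The stronger form accounts for leakage: in a finite sample, spectral mass on a small set can dominate a much larger set on which $f_\theta$ is tiny.
\end{rem}

\begin{rem}\rm
A \emph{rearrangement} is an odd measure-preserving map $\tau$ of $[-\pi,\pi]$. Conditions (A.1)--(A.3) and the matrix $\G$ are unchanged when $(f_\theta)$ is replaced by $(f_\theta\circ\tau)$. In this sense they impose no regularity in frequency.
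\end{rem}

\section{Examples}\label{examples}
\subsection{Singularities of Power Type}
Suppose (A.1). Suppose also that for some $r>0$ and every $q$, the integral $\int(f_\theta^{1+r}+f_\theta^{-r}+|h_\theta|^q)$ is bounded on each $K$. By H\"older's inequality, $\int_{\{|h_\theta|>t\}}f_\theta$ decays faster than every power of $t$. By \eqref{rho} with $y=\sqrt x$, we have $\rho_\theta(x)\le\sqrt x+Cx^{r/2}$. Hence (A.3) holds. Moreover $h_\theta$ is continuous in measure and bounded in $L^4$, so it is continuous in $L^2$.

These hypotheses, including (A.1), follow from \eqref{power} for $k\le1$ and any continuous $\alpha<1$, when $f_\theta(\lambda)$ is $C^1$ in $\theta$. Thus the model of Fukasawa and Takabatake (2016) is covered, including the fractional Gaussian noise and the fractional Langevin model. Here we read their identifiability condition as applying to all scale factors and take the information to be nonsingular, as their results require. One may also difference the noise any number of times, insert finitely many further poles and zeros of power type, or multiply $f_\theta$ by any even measurable function bounded away from $0$ and $\infty$.

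\subsection{Exponential Families}
Let $f_\theta=f_0e^{\theta^\T h}$, with $f_0,h$ even and $1,h_1,\dots,h_p$ linearly independent. Assume only that
\begin{equation}\label{expfam}
f_\theta\in L^1\quad\text{and}\quad\log f_\theta\in L^2
\end{equation}
for $\theta$ in an open set containing $\Theta$. Cover $\Theta$ by finitely many cubes in that set. Convexity in $\theta$ then provides $\bar f$, and shows that $f_\theta e^{r|h|}$ has an integrable majorant for some $r>0$. Also $|\log f_\theta|\le|\log f_0|+C|h|\in L^2$. This gives (A.1) and (A.2). Taking $y=e^{-rt/2}$ in \eqref{rho},
\[
\rho_\theta\Bigl(\int_{\{|h|>t\}}f_\theta\Bigr)\le Ce^{-rt/2}+|\{|\log f_\theta|>rt/2\}|,
\]
which gives (A.3).

The exponent $2$ in \eqref{expfam} is sharp. Consider
\[
f_H(\lambda)=\exp(-|\lambda|^{-\gamma})\,|\cos\lambda|^{1-2H},\qquad 0<H<1.
\]
For $\gamma<1/2$ it satisfies \eqref{expfam}. For $\gamma=1/2$ we have $\log f_H\in L^q$ for all $q<2$. However, for large $t$ the set $\{|h|>t\}$ has spectral mass at least $ce^{-t}$, while the interval $\{|\lambda|<(2t)^{-2}\}$ has less. So the integrand in (A.3) is at least $c/t$. By Theorem \ref{lan}, locally uniform LAN with Whittle's information fails for a rearrangement of this family.

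\section{Construction of Asymptotically Efficient Estimators}\label{construction}
\subsection{Notation}
Put $\vartheta=(\theta,\log\sigma)$ and
\[
\eta=(\theta,c)=L_\delta\vartheta,\qquad c=2\log\sigma+2H\log\delta .
\]
The map $L_\delta$ is linear and invertible, and the law $P_\eta$ of $X$ has spectral density $e^cf_\theta$. Whittle's information for $\eta$ is
\[
\I(\theta)=\frac12\int s_\theta s_\theta^\T,\qquad s_\theta=\binom{h_\theta}{1},\qquad
\I^{-1}=\begin{pmatrix}\G^{-1}&-\G^{-1}a\\-a^\T\G^{-1}&2+a^\T\G^{-1}a\end{pmatrix}.
\]
Any of the coordinates of $\vartheta$ may be known. Let $\xi$ be the vector of the unknown ones, let $L$ consist of the corresponding columns of $L_\delta$, and set
\[
J_N=NL^\T\I(\theta)L .
\]

Fix an integer $m\ge2$, called the level. Define the taper $w(x)=\min\{1,mx,m(1-x)\}$ on $[0,1]$, and
\[
w_t=w(t/N),\qquad n_w=\sum_{t=1}^Nw_t^2,\qquad D(\lambda)=n_w^{-1/2}\sum_{t=1}^Nw_te^{-it\lambda},\qquad
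\kappa_m=\frac{\int_0^1w^4dx}{(\int_0^1w^2dx)^2}.
\]
Let $\lambda_j=2\pi j/N$ run over the Fourier frequencies in $(-\pi,\pi]$. For $g\in L^1$ write $g[j]=\int|D(\lambda_j-\cdot)|^2g$. The tapered periodogram
\[
I_j=n_w^{-1}\Bigl|\sum_{t=1}^Nw_tX_te^{-it\lambda_j}\Bigr|^2
\]
has mean $e^cf_\theta[j]$. For a bounded, even, piecewise continuous $\varphi$ put
\[
Y(\varphi)=\frac1N\sum_j\varphi(\lambda_j)\frac{I_j}{\bar f[j]},\qquad
\mu^N(\varphi,\theta)=\frac1N\sum_j\varphi(\lambda_j)\frac{f_\theta[j]}{\bar f[j]} .
\]
For the bands $B_b=\{(b-1)\pi/m<|\lambda|\le b\pi/m\}$, $1\le b\le m$, and $N\ge2m$, let $Y_b=Y(1_{B_b})$ and
\[
M_b^N(\eta)=c+\log\mu^N(1_{B_b},\theta),\qquad
\omega_b^N(\theta)=\frac{N^{-1}\sum_{\lambda_j\in B_b}(f_\theta[j]/\bar f[j])^2}{\mu^N(1_{B_b},\theta)^2}.
\]
Our estimator $\hat\eta=L_\delta\hat\vartheta$ is a measurable minimizer of
\begin{equation}\label{contrast}
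\mathcal C_N(\eta)=\sum_{b=1}^m\frac{(\log Y_b-M_b^N(\eta))^2}{\omega_b^N(\theta)}
\end{equation}
over $\vartheta\in\Theta\times\R$, with the known coordinates held at their values. Its unknown coordinates form $\hat\xi$.

The numbers $g[j]$ are the discrete Fourier transform of the Fourier coefficients of $g$ multiplied by $n_w^{-1}\sum_tw_tw_{t+|k|}$, $|k|<N$. So, given the autocovariances of $f_\theta$ and $\bar f$, one evaluation of \eqref{contrast} takes $O(N\log N)$ operations.

Finally, with $g_\theta=f_\theta/\bar f$, let
\[
\I_m(\theta)=\frac1{2\kappa_m}\sum_{b=1}^m\frac{(\int_{B_b}s_\theta g_\theta)(\int_{B_b}s_\theta g_\theta)^\T}{\int_{B_b}g_\theta^2}.
\]
We write $W_q$ for the Wasserstein distance of order $q$. Convergence in $W_q$ is weak convergence together with convergence of the $q$th moment.

\subsection{The level $m$ is fixed}
\begin{thm}\label{fixed}
Suppose {\rm(A.1)} and {\rm(A.2)}. For every $K$ there is $m(K)$ such that, for all $m\ge m(K)$ and $q\ge1$,
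\[
\sup_{\theta\in K,\ \sigma,\delta>0}W_q\Bigl(\mathcal L\{\sqrt N(\hat\eta-\eta)\mid P_\eta\},\ \mathcal N\bigl(0,L(L^\T\I_m(\theta)L)^{-1}L^\T\bigr)\Bigr)\to0 .
\]
\end{thm}
\begin{proof}
Take $m(K)$ from Lemma \ref{sep}. The estimator minimizes $\mathcal C_N$ over the points of $\Theta\times\R$ that lie in $\eta+\operatorname{range}L$. Hence the law of $\hat\eta-\eta$ does not depend on $c$, and it depends on $L$ only through its range. The same is true of the normal law in the statement. By compactness it suffices to take $\eta=(\theta_N,0)$ along subsequences on which $\theta_N\to\theta\in K$ and the range of $L$ converges.

Let $\zeta_N=\sqrt N(\log Y_b-M_b^N(\eta))_{b\le m}$. By Lemma \ref{clt}, each moment of $\zeta_N$ is bounded for large $N$, and
\[
\zeta_N\to\mathcal N(0,2\kappa_m\Omega),\qquad
\Omega=\diag\Bigl(\int_{B_b}g_\theta^2\Big/\Bigl(\int_{B_b}g_\theta\Bigr)^2\Bigr).
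\]
By Lemma \ref{avg}, the weights $\omega_b^N$ lie between two positive constants on $\Theta$ for large $N$. Therefore $\mathcal C_N(\hat\eta)\le\mathcal C_N(\eta)$ gives $\sqrt N|M^N(\hat\eta)-M^N(\eta)|\le C|\zeta_N|$. Lemma \ref{sep} then gives
\begin{equation}\label{tight}
\sqrt N|\hat\eta-\eta|\le C|\zeta_N|.
\end{equation}
Let $\dot M$ be the matrix with rows $\int_{B_b}s_\theta^\T g_\theta/\int_{B_b}g_\theta$. By Lemma \ref{avg}, uniformly for bounded $z$,
\[
N\mathcal C_N(\eta+z/\sqrt N)=(\zeta_N-\dot Mz)^\T\Omega^{-1}(\zeta_N-\dot Mz)+o_P(1).
\]
The quadratic form is strictly convex in $z$, because $\dot M^\T\Omega^{-1}\dot M=2\kappa_m\I_m(\theta)>0$. By \eqref{tight}, $\sqrt N(\hat\eta-\eta)$ therefore differs by $o_P(1)$ from the minimizer of this form on the range of $L$. That minimizer is
\[
(2\kappa_m)^{-1}L(L^\T\I_m(\theta)L)^{-1}L^\T\dot M^\T\Omega^{-1}\zeta_N .
\]
This proves weak convergence, and \eqref{tight} gives convergence of the moments.
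\end{proof}

\subsection{The level $m$ tends to infinity}
The following is our main theorem on estimation. A loss function here is a continuous, nonnegative, symmetric, quasi-convex function of polynomial growth.

\begin{thm}\label{main}
Suppose {\rm(A.1)} and {\rm(A.2)}. There is a sequence $m_N^*\to\infty$, depending only on the family $(f_\theta)$ and on $\bar f$, such that the following holds for the estimator at any level $m_N\to\infty$ with $m_N\le m_N^*$.
\begin{enumerate}
\item[{\rm(i)}] For every $K$ and $q\ge1$,
\[
\sup_{\theta\in K,\ \sigma,\delta>0}W_q\Bigl(\mathcal L\{J_N^{1/2}(\hat\xi-\xi)\mid P_\eta\},\ \mathcal N(0,\Id)\Bigr)\to0 .
\]
\item[{\rm(ii)}] Suppose also {\rm(A.3)}. Fix $\theta\in\Theta^\circ$ and any sequences $\sigma,\delta$, and put $\xi_u=\xi+J_N^{-1/2}u$. Then for every loss function $l$ and all estimators $\check\xi$,
\begin{equation}\label{lam}
\lim_{R\to\infty}\liminf_{N\to\infty}\sup_{|u|\le R}E_{\xi_u}\,l\bigl(J_N^{1/2}(\check\xi-\xi_u)\bigr)\ge E\,l(Z),\qquad Z\sim\mathcal N(0,\Id).
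\end{equation}
For $\check\xi=\hat\xi$ the supremum converges to $E\,l(Z)$ for every $R$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Take increasing compact sets $K_i\subset\Theta^\circ$ such that every $K$ lies in one of them. Choose $i(m)\to\infty$ with $m\ge m(K_{i(m)})$ for all large $m$. For these $m$, choose a strictly increasing sequence $N(m)$ such that for $N\ge N(m)$ the supremum in Theorem \ref{fixed}, with $K=K_{i(m)}$ and $q=m$, is at most $1/m$ for every choice of known coordinates. Let $m_N^*=\max\{m:N(m)\le N\}$. Then the convergence in Theorem \ref{fixed} holds for every $K$ and $q$ with $m=m_N$.

The matrix $O=\sqrt N\,\I^{1/2}LJ_N^{-1/2}$ has orthonormal columns, and
\[
J_N^{1/2}(\hat\xi-\xi)=O^\T\I^{1/2}\sqrt N(\hat\eta-\eta).
\]
The matrices $O^\T\I^{1/2}$ are bounded on $K$. They map the normal law of Theorem \ref{fixed} to the normal law with covariance $J_N^{1/2}(NL^\T\I_{m_N}L)^{-1}J_N^{1/2}$. By Lemma \ref{sep}, $(1-\varepsilon_N)\I\le\I_{m_N}\le(1+\varepsilon_N)\I$ on $K$ with $\varepsilon_N\to0$. So this covariance tends to $\Id$, uniformly in $L$.

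(ii) The value $\xi_u$ corresponds to $\eta+z_N/\sqrt N$, where $z_N=\sqrt NLJ_N^{-1/2}u$ satisfies $z_N^\T\I(\theta)z_N=|u|^2$. By Theorem \ref{lan}, the experiments indexed by $u$ are LAN with information $\Id$. For such experiments, \eqref{lam} is the H\'ajek--Le Cam local asymptotic minimax theorem (van der Vaart and Wellner 1996, Theorem 3.11.5).

Let $J_{N,u}$ be the matrix $J_N$ computed at $\xi_u$. Continuity of $\I$ gives $J_{N,u}^{-1/2}J_NJ_{N,u}^{-1/2}\to\Id$ uniformly for $|u|\le R$. Thus $J_N^{1/2}J_{N,u}^{-1/2}$ is asymptotically orthogonal, and the last claim follows from (i).
\end{proof}

\subsection{The parameters $H$ and $\sigma$ are known or unknown}
We spell out Theorem \ref{main} in the three classical cases, with $\psi$ unknown. All limits hold with convergence of moments, and they are optimal under (A.3).

\emph{All parameters are unknown.} For any $\delta$ we have $\sqrt N(\hat\theta-\theta)\to\mathcal N(0,\G^{-1})$. Since $\log\sigma=c/2-H\log\delta$, we have for $\delta\to0$
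\[
NE(\hat H-H)^2\to(\G^{-1})_{pp},\qquad
\frac N{(\log\delta)^2}E(\log\hat\sigma-\log\sigma)^2\to(\G^{-1})_{pp}.
\]
So the quadratic risk bounds are attained, and not only the limit laws.

\emph{Only $H$, or only $\sigma$, is known.} Let $\G_\psi$ and $a_\psi$ be the blocks of $\G$ and $a$ that belong to $\psi$, and let
\[
V=\begin{pmatrix}\G_\psi^{-1}&-\frac12\G_\psi^{-1}a_\psi\\[2pt]-\frac12a_\psi^\T\G_\psi^{-1}&\frac12+\frac14a_\psi^\T\G_\psi^{-1}a_\psi\end{pmatrix}.
\]
If $H$ is known, the last column of $L$ is $2e_{p+1}$, and
\[
\sqrt N(\hat\psi-\psi,\ \log\hat\sigma-\log\sigma)\to\mathcal N(0,V).
\]
If $\sigma$ is known and $\delta\to0$, the last column of $L$ divided by $\log\delta$ tends to $2e_{p+1}$, and
\[
\sqrt N\bigl(\hat\psi-\psi,\ (\log\delta)(\hat H-H)\bigr)\to\mathcal N(0,V).
\]

\begin{rem}\rm
Fukasawa and Takabatake (2016) use $\sigma$ rather than $\log\sigma$, with a class of rate matrices $\phi_N$. Let $\dot\eta$ be the Jacobian of $(\theta,\sigma)\mapsto\eta$. For their matrices, $\sqrt N\dot\eta\phi_N$ has an invertible limit. Linearizing $\log\hat\sigma$ costs $O_P((\log\delta)^2/N)$, which is $o_P(N^{-1/2})$ when $\inf N\delta>0$. So the limit law in their Theorem 3 holds for our estimator, for each of their rate matrices.
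\end{rem}

\subsection{No tuning parameter is used}
Take the taper of level $m=2$. Put $\varphi_k(\lambda)=\cos k\lambda$ and $r_k^N(\theta)=\mu^N(\varphi_k,\theta)/\mu^N(1,\theta)$. Let $\theta'$ minimize
\begin{equation}\label{pre}
\sum_{k=0}^{N-1}2^{-k}\bigl(Y(\varphi_k)/Y(1)-r_k^N(\theta)\bigr)^2
\end{equation}
over $\Theta$, and let $c'=\log(Y(1)/\mu^N(1,\theta'))$. Round $(\theta',c')$ to a nearest point $\tilde\eta=(\tilde\theta,\tilde c)$ of $N^{-1/2}\mathbb Z^{p+1}$. Let $\Delta_N(\eta)$ be $N^{-1/2}$ times the gradient of the exact log-likelihood, and put
\[
\eta^*=\tilde\eta+N^{-1/2}\I(\tilde\theta)^{-1}\Delta_N(\tilde\eta).
\]
Project $\eta^*$, in the inner product $\I(\tilde\theta)$, onto the affine space determined by the known coordinates. Call the resulting estimator $\xi^*$; if $\tilde\theta\notin\Theta^\circ$, define it arbitrarily.

Each evaluation of \eqref{pre} takes $O(N\log N)$ operations. The single evaluation of $\Delta_N$ takes $O(N\log^2N)$ arithmetic operations, by the Toeplitz solver of Ammar and Gragg (1988) and the Gohberg--Semencul formula.

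\begin{thm}\label{onestep}
Suppose {\rm(A.1)--(A.3)}. Then $J_N^{1/2}(\xi^*-\xi)\to\mathcal N(0,\Id)$ in law, along any sequences $\theta\in K$ and $\sigma,\delta>0$.
\end{thm}
\begin{proof}
Let $\|x\|^2=\sum_{k<N}2^{-k}x_k^2$. We claim that $\|r^N(\theta_1)-r^N(\theta_2)\|\ge|\theta_1-\theta_2|/C$ for $\theta_1\in K$, $\theta_2\in\Theta$ and large $N$. Otherwise there are convergent sequences $\theta_1\ne\theta_2$ along which the ratio of the two distances tends to $0$. Apply Lemma \ref{avg} for each $k$. If the two limits differ, the corresponding functions $g_\theta/\int g_\theta$ have the same Fourier coefficients. If the limits coincide, a directional derivative of $g_\theta/\int g_\theta$ vanishes, so $u^\T h_\theta$ is constant for a unit vector $u$. Both cases contradict (A.2).

At the true $\theta$, the variable $Y(\varphi_k)-r_k^NY(1)=Y(\varphi_k-r^N_k)$ is centered, and $|r_k^N|\le1$. By Lemma \ref{clt}(a), the value of \eqref{pre} there is $O_P(1/N)$. Hence $\theta'-\theta=O_P(N^{-1/2})$, and then $\tilde\eta-\eta=O_P(N^{-1/2})$.

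Let $u_N$ be deterministic and bounded. Apply Theorem \ref{lan} at $\eta$ with the shifts $u_N$ and $u_N+v$, and at $\eta+u_N/\sqrt N$ with the shift $v$. The laws involved are mutually contiguous, and comparing the expansions gives
\[
\Delta_N(\eta+u_N/\sqrt N)=\Delta_N(\eta)-\I(\theta)u_N+o_P(1).
\]
A ball of radius $R/\sqrt N$ contains a bounded number of lattice points, so we may substitute $u_N=\sqrt N(\tilde\eta-\eta)$. This gives $\sqrt N(\eta^*-\eta)=\I(\theta)^{-1}\Delta_N(\eta)+o_P(1)$. After projection,
\[
J_N^{1/2}(\xi^*-\xi)=\sqrt NJ_N^{-1/2}L^\T\Delta_N(\eta)+o_P(1)=O^\T\I(\theta)^{-1/2}\Delta_N(\eta)+o_P(1),
\]
with $O$ as in the proof of Theorem \ref{main}. The right side is asymptotically standard normal.
\end{proof}

\appendix
\section{Preliminary Lemmas}\label{applem}
In Lemmas \ref{avg} and \ref{clt} the level $m$ is fixed, constants may depend on it, and only (A.1) is assumed. All statements about sequences also hold along subsequences.

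The sequence $(w_t)$, extended by zero, has second differences with absolute sum at most $4m/N$. Also $n_w\asymp N$. Summation by parts and Parseval's identity give, for $|\lambda|\le\pi$,
\begin{equation}\label{kernel}
|D(\lambda)|\le\frac{C\sqrt N}{(1+N|\lambda|)^2},\qquad \int|D|^2=\frac1N\sum_j|D(\lambda_j-\lambda)|^2=1 .
\end{equation}

\begin{lem}\label{avg}
If $g_N\to g$ in $L^1$, then the step function equal to $g_N[j]$ on the arc of length $2\pi/N$ centered at $\lambda_j$ tends to $g$ in $L^1$. Consequently, if $\theta_N\to\theta$ in $\Theta$, then
\[
\mu^N(\varphi,\theta_N)\to\int\varphi g_\theta,\qquad
\omega_b^N(\theta_N)\to\int_{B_b}g_\theta^2\Big/\Bigl(\int_{B_b}g_\theta\Bigr)^2 .
\]
If $\theta\in\Theta^\circ$, then also $\nabla\mu^N(\varphi,\theta_N)\to\int\varphi h_\theta g_\theta$.
\end{lem}
\begin{proof}
By \eqref{kernel}, the map from $g$ to its step function is a contraction of $L^1$. It converges uniformly on continuous periodic functions. This proves the first claim. The rest follows, because $0\le f_\theta[j]\le\bar f[j]$ and $\bar f[j]\ge1$.
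\end{proof}

\begin{lem}\label{clt}
Let $\theta_N\to\theta$ in $\Theta$. Under $P_{(\theta_N,0)}$ the following hold.
\begin{enumerate}
\item[{\rm(a)}] $\operatorname{Var}Y(\varphi)\le C\|\varphi\|_\infty^2/N$, with $C$ independent of $\varphi$.
\item[{\rm(b)}] $\sqrt N\bigl(Y(\varphi)-\mu^N(\varphi,\theta_N)\bigr)\to\mathcal N\bigl(0,2\kappa_m\int\varphi^2g_\theta^2\bigr)$.
\item[{\rm(c)}] For every $q$, the $q$th absolute moment of $\sqrt N\log\bigl(Y_b/\mu^N(1_{B_b},\theta_N)\bigr)$ is bounded for large $N$.
\end{enumerate}
By the Cram\'er--Wold device, {\rm(b)} gives a joint limit for $Y_1,\dots,Y_m$ with independent components.
\end{lem}
\begin{proof}
Let $\Psi_{jt}=(n_w\bar f[j])^{-1/2}w_te^{-it\lambda_j}$ and $R(g)=\Psi T_N(g)\Psi^*$, so that
\[
R(g)_{jk}=(\bar f[j]\bar f[k])^{-1/2}\int D(\lambda_j-\cdot)\overline{D(\lambda_k-\cdot)}\,g .
\]
If $|g|\le M\bar f$, then $|R(g)_{jk}|\le M$ by the Cauchy--Schwarz inequality. By \eqref{kernel} we have $\sum_j|D(\lambda_j-\lambda)|\le C\sqrt N$, and so $\sum_{j,k}|R(g)_{jk}|\le CN\|g\|_1$. Therefore
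\begin{equation}\label{key}
\|R(g)\|_{\HS}^2\le CMN\|g\|_1\qquad\text{whenever }|g|\le M\bar f .
\end{equation}
Let $\Lambda=\diag(\varphi(\lambda_j))$. The matrix $Q=\Psi^*\Lambda\Psi$ is real and symmetric, and $NY(\varphi)=X^\T QX$. Hence $NY(\varphi)$ has the law of $\sum_i\beta_iZ_i^2$, where the $Z_i$ are independent standard normal variables and the $\beta_i$ are the eigenvalues of $\Lambda R(f_{\theta_N})$. Thus (a) follows from \eqref{key}.

For (b), by Lindeberg's theorem it suffices to prove
\begin{equation}\label{two}
\|R(f_{\theta_N})\|_{\op}=o(\sqrt N),\qquad N^{-1}\tr\bigl(\Lambda R(f_{\theta_N})\bigr)^2\to\kappa_m\int\varphi^2g_\theta^2 .
\end{equation}
Write $f=f_\theta$. Given $\varepsilon>0$, choose $M\ge1$ with $\|f-f\wedge M\|_1<\varepsilon$. Then choose an even trigonometric polynomial $G$ with $0\le G\le M$ and $\|f\wedge M-G\|_1<\varepsilon/M$. Apply \eqref{key} to $f_{\theta_N}-f$, to $f-f\wedge M$ and to $f\wedge M-G$. This gives
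\[
\limsup N^{-1}\|R(f_{\theta_N})-R(G)\|_{\HS}^2\le C\varepsilon .
\]
Similarly $\|(f-G)/\bar f\|_2^2\le4\varepsilon$. So it suffices to prove \eqref{two} with $G$ in place of $f_{\theta_N}$ and $G/\bar f$ in place of $g_\theta$.

The first part is clear, since $\|R(G)\|_{\op}\le MN/n_w$. For the second, $\tr(\Lambda R(G))^2=\tr(QT_N(G))^2$ and $Q=(N/n_w)\mathsf w\mathsf C\mathsf w$. Here $\mathsf w=\diag(w_t)$ and $\mathsf C$ is the circulant matrix with eigenvalues $\varphi(\lambda_j)/\bar f[j]$. Let $r$ be an even trigonometric polynomial. The matrix $T_N(r)$ differs in a bounded number of entries from the circulant matrix with eigenvalues $r(\lambda_j)$. Hence Lemma \ref{avg} gives
\[
N^{-1}\|\mathsf C-T_N(r)\|_{\HS}^2\to\|\varphi/\bar f-r\|_2^2 .
\]
Since $T_N(r)$ and $T_N(G)$ are banded and $w$ is Lipschitz,
\[
N^{-1}\tr\bigl(\mathsf wT_N(r)\mathsf wT_N(G)\bigr)^2\to\int_0^1w^4dx\int r^2G^2 .
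\]
Letting $r\to\varphi/\bar f$ in $L^2$ proves \eqref{two}.

For (c), $U=Y_b/\mu^N(1_{B_b},\theta_N)$ has the law of $\sum\pi_iZ_i^2$, where $\pi_i\ge0$, $\sum\pi_i=1$ and $\sum\pi_i^2\le C/N$. So $\sqrt N(U-1)$ has bounded moments of every order. Once $\max\pi_i\le1/(4q)$, concavity of the logarithm gives
\[
Ee^{-tU}=\prod_i(1+2t\pi_i)^{-1/2}\le(1+t/(2q))^{-2q}.
\]
Thus $EU^{-q}=\Gamma(q)^{-1}\int_0^\infty t^{q-1}Ee^{-tU}dt$ is bounded, for each $q$ and large $N$. Now use $|\log U|\le|U-1|\max(1,1/U)$.
\end{proof}

\begin{lem}\label{sep}
\mbox{}
\begin{enumerate}
\item[{\rm(a)}] Under {\rm(A.1)}, $\I_m(\theta)\to\I(\theta)$ as $m\to\infty$ whenever $h_\theta\in L^2$. If {\rm(A.2)} also holds, the convergence is uniform on every $K$.
\item[{\rm(b)}] Under {\rm(A.1)} and {\rm(A.2)}, for every $K$ there is $m(K)$ such that for $m\ge m(K)$ we have $\I_m>0$ on $K$ and, for some $C$ and all large $N$,
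\[
|\eta'-\eta|\le C|M^N(\eta')-M^N(\eta)|\qquad(\eta\in K\times\R,\ \eta'\in\Theta\times\R).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $2\kappa_m\I_m(\theta)=\int(\Pi s_\theta)(\Pi s_\theta)^\T$, where $\Pi$ is the orthogonal projection in $L^2$ onto the span of the functions $g_\theta1_{B_b}$. Also $\kappa_m\to1$. Since $0<g_\theta\le1$, the functions $\varphi g_\theta$ with $\varphi$ even and continuous are dense among even functions in $L^2$. Such a $\varphi$ is a uniform limit of functions constant on the bands. Hence $\Pi s_\theta\to s_\theta$. Under (A.2) the same argument applies along $\theta_m\to\theta$, because $g_{\theta_m}\to g_\theta$ and $s_{\theta_m}\to s_\theta$ in $L^2$.

(b) Positivity follows from (a). Let $M_b(\eta)=c+\log\int_{B_b}g_\theta$. By translation in $c$ we may assume $\eta=(\theta,0)$.

We first show that for large $m$, $M(\eta')=M(\eta)$ with $\theta\in K$ implies $\eta'=\eta$. Otherwise, along some $m\to\infty$, there are $\eta_m\ne\eta_m'$ such that $d_m=e^{c_m'}g_{\theta_m'}-g_{\theta_m}$ has integral zero on every band. Summing over the bands shows that $c_m'$ is bounded, so we may assume that both sequences converge. An $L^1$ limit of even functions with integral zero on all bands of level $m\to\infty$ vanishes, as one sees by testing against continuous functions. Applied to $d_m$, this fact and (A.2) show that $\eta_m$ and $\eta'_m$ have the same limit $(\theta,0)$. Applied along a subsequence to $d_m/|\eta_m'-\eta_m|$, it gives $u^\T s_\theta g_\theta=0$ for a unit vector $u$. This contradicts $\I(\theta)>0$.

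Now fix a large $m$ and suppose that the inequality fails. Then there are $N\to\infty$ and $\eta_N\ne\eta_N'$ with $|M^N(\eta_N')-M^N(\eta_N)|/|\eta_N'-\eta_N|\to0$. This forces $c_N'$ to be bounded, so again we may pass to limits. By Lemma \ref{avg} and the preceding paragraph, the two limits coincide. By the convergence of gradients in Lemma \ref{avg}, the Jacobian $\dot M$ at the limit has a nontrivial kernel. This contradicts $\I_m>0$.
\end{proof}

\section{LAN Property under High Frequency Observations}\label{applan}
\begin{defi}\rm
The family $(f_\theta)$ is \emph{locally uniformly LAN with Whittle's information} if there are random vectors $\Delta_N(\eta)$ with the following property. For every $K$, every sequence $\eta_N=(\theta_N,c_N)\in K\times\R$ and every bounded sequence $u_N$, we have under $P_{\eta_N}$
\[
\log\frac{dP_{\eta_N+u_N/\sqrt N}}{dP_{\eta_N}}=u_N^\T\Delta_N(\eta_N)-\frac12u_N^\T\I(\theta_N)u_N+o_P(1),
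\]
and $\I(\theta_N)^{-1/2}\Delta_N(\eta_N)\to\mathcal N(0,\Id)$ in law.
\end{defi}
Since $\eta=L_\delta\vartheta$ is linear and $c_N$ is arbitrary, this covers every sampling scheme.

\begin{thm}\label{lan}
Suppose {\rm(A.1)} and {\rm(A.2)}. Then {\rm(A.3)} holds if and only if $(f_\theta\circ\tau)$ is locally uniformly LAN with Whittle's information for every rearrangement $\tau$. In that case $\Delta_N$ may be taken to be $N^{-1/2}$ times the gradient of the log-likelihood.
\end{thm}

\subsection{The sufficiency of (A.3)}
Let $f$ be even, integrable and positive a.e., and let $\Sigma=T_N(f)$. For real even $g$ with $fg\in L^1$, put
\[
A(g)=\Sigma^{-1/2}T_N(fg)\Sigma^{-1/2}.
\]
Let $\mathcal P_N$ be the span of $e^{-it\lambda}$, $1\le t\le N$, in $L^2(f)$. For $y\in\mathbb C^N$ write $\hat y=\sum_ty_te^{-it\lambda}$. The isometry $y\mapsto\widehat{\Sigma^{-1/2}y}$ identifies $A(g)$ with the compression to $\mathcal P_N$ of multiplication by $g$.

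For an orthonormal basis $(q_i)$ of $\mathcal P_N$, the probability density $k_N=N^{-1}f\sum_i|q_i|^2$ does not depend on the basis. Choose a basis of eigenvectors of $A(g)$. The eigenvalues are $\int g|q_i|^2f$, so Jensen's inequality gives
\begin{equation}\label{hs}
\|A(g)\|_{\HS}^2\le N\int g^2k_N .
\end{equation}
The next lemma controls $k_N$ for every $N$, with no assumption on the shape of $f$.

\begin{lem}\label{lorenz}
Let $\rho$ be defined from $f$ as in Section \ref{model}. For every $N$ and every measurable set $E$,
\[
\int_Ek_N\le\rho\Bigl(\int_Ef\Bigr).
\]
\end{lem}
\begin{proof}
Let $y_1,\dots,y_N$ be orthonormal eigenvectors of $\Sigma$, with eigenvalues $\alpha_i$. Then $\int|\hat y_i|^2=1$, $\int|\hat y_i|^2f=\alpha_i$ and $\sum_i|\hat y_i|^2\equiv N$. The functions $\hat y_i/\sqrt{\alpha_i}$ form an orthonormal basis of $\mathcal P_N$. Put
\[
x_i=\alpha_i^{-1}\int_E|\hat y_i|^2f\in[0,1],\qquad \varphi=\frac1N\sum_ix_i|\hat y_i|^2 .
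\]
Then $0\le\varphi\le1$, and
\[
\int\varphi=\frac1N\sum_ix_i=\int_Ek_N,\qquad \int\varphi f=\frac1N\sum_i\int_E|\hat y_i|^2f=\int_Ef .
\]
The claim now follows from the definition of $\rho$.
\end{proof}

\begin{lem}\label{trace}
Suppose {\rm(A.1)--(A.3)}. Let $\theta_N\to\theta\in\Theta^\circ$ and $u_N\to u$. Form $A$ and $k_N$ from any positive multiple of $f_{\theta_N}$, and put $g_N=u_N^\T s_{\theta_N}$. Then $\int_{E_N}g_N^2k_N\to0$ whenever $|E_N|\to0$. Moreover,
\[
N^{-1}\tr A(g_N)^2\to2u^\T\I(\theta)u,\qquad \|A(g_N)\|_{\op}=o(\sqrt N).
\]
\end{lem}
\begin{proof}
Neither $A$ nor $k_N$ depends on the multiple, so take $f=f_{\theta_N}$. The sum $\sum_i|q_i(\lambda)|^2$ is the maximum of $|q(\lambda)|^2/\int|q|^2f$ over $q\in\mathcal P_N$. Taking for $q$ the Dirichlet kernel centered at $\lambda$ gives $k_N\ge f/(F_N*f)$, where $F_N$ is the Fej\'er kernel. Both $f$ and $F_N*f$ tend to $f_\theta$ in $L^1$, so this lower bound tends to $1$ in measure. Since $\int k_N=1$, we conclude that
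\begin{equation}\label{tv}
\|k_N-1\|_1=2\int(1-k_N)_+\to0 .
\end{equation}
Write $h=h_{\theta_N}$. Integration over level sets and Lemma \ref{lorenz} give
\[
\int_{\{|h|>M\}}|h|^2k_N\le\frac83\int_{M/2}^\infty t\Bigl(\int_{\{|h|>t\}}k_N\Bigr)dt
\le\frac83\int_{M/2}^\infty t\,\rho_{\theta_N}\Bigl(\int_{\{|h|>t\}}f\Bigr)dt .
\]
By (A.3), $g_N^2$ is therefore uniformly integrable with respect to the densities $k_N$. Together with \eqref{tv}, this proves the first claim. Since $g_N\to g=u^\T s_\theta$ in measure, it also gives $\int(g_N-r)^2k_N\to\int(g-r)^2$ for every bounded $r$.

Let $r$ be a real even trigonometric polynomial of degree $d$. Multiplication by $r$ maps a subspace of $\mathcal P_N$ of codimension at most $2d$ into $\mathcal P_N$. Computing in a basis adapted to this subspace gives
\[
0\le N\int r^2k_N-\tr A(r)^2\le2d\|r\|_\infty^2 .
\]
Thus $N^{-1}\tr A(r)^2\to\int r^2$, and $\|A(r)\|_{\op}\le\|r\|_\infty$. By \eqref{hs},
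\[
\limsup N^{-1/2}\|A(g_N)-A(r)\|_{\HS}\le\|g-r\|_2 .
\]
Letting $r\to g$ in $L^2$ proves the other two claims.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{lan}]
The assumptions are invariant under rearrangement, so we treat $(f_\theta)$ itself. By scaling and passing to subsequences, let $c_N=0$, $\theta_N\to\theta$ and $u_N\to u$. For $0\le t\le1$, let $f_t$, $\Sigma_t$, $A_t$ and $g_t=u_N^\T s$ be the spectral density, covariance, compression and score at $\eta_N+tu_N/\sqrt N$. Then
\[
\Sigma_t^{-1/2}\Sigma_t'\Sigma_t^{-1/2}=A_t(g_t)/\sqrt N,
\]
where the prime denotes $d/dt$. Lemma \ref{trace} applies along any sequence $t=t_N$. Hence the operator norm of this matrix is at most some $\varepsilon_N\to0$, uniformly in $t$. Integrating the derivative of $\log(y^\T\Sigma_ty)$ gives $\Sigma_t\le e^{\varepsilon_N}\Sigma_0$. So $C_t=\Sigma_0^{-1/2}\Sigma_t^{1/2}$ has bounded operator norm.

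Again take any sequence $t=t_N$. The function $r=f_tg_t/f_0-g_0$ tends to $0$ in measure. So there are symmetric sets $E$ with $|E|\to0$ off which $r\to0$ uniformly. We have
\[
\sqrt N\,\Sigma_0^{-1/2}(\Sigma_t'-\Sigma_0')\Sigma_0^{-1/2}=A_0(r1_{E^c})-A_0(g_01_E)+C_tA_t(g_t1_E)C_t^\T .
\]
By \eqref{hs} and Lemma \ref{trace}, each term has Hilbert--Schmidt norm $o(\sqrt N)$. The bound is uniform in $t$, since $t_N$ was arbitrary. Integrating in $t$, we find that $\Gamma=\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}-\Id$ satisfies
\[
\|\Gamma-A_0(g_0)/\sqrt N\|_{\HS}\to0,\qquad\|\Gamma\|_{\op}\to0,\qquad\tr\Gamma^2\to2u^\T\I(\theta)u .
\]
The vector $Z=\Sigma_0^{-1/2}X$ is standard normal, and the log-likelihood ratio is
\[
\tfrac12Z^\T\bigl(\Id-(\Id+\Gamma)^{-1}\bigr)Z-\tfrac12\log\det(\Id+\Gamma)
=\tfrac12(Z^\T\Gamma Z-\tr\Gamma)-\tfrac14\tr\Gamma^2+o_P(1).
\]
Here we used $\operatorname{Var}(Z^\T\Gamma^2Z)=2\tr\Gamma^4\to0$, and the fact that the cubic remainders are $O_P(\|\Gamma\|_{\op}\tr\Gamma^2)$. The first term on the right differs by $o_P(1)$ from
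\[
u_N^\T\Delta_N=\bigl(Z^\T A_0(g_0)Z-\tr A_0(g_0)\bigr)\big/(2\sqrt N).
\]
By Lemma \ref{trace} and Lindeberg's theorem, this tends in law to $\mathcal N(0,u^\T\I(\theta)u)$. The Cram\'er--Wold device completes the proof.
\end{proof}

\subsection{The necessity of (A.3)}
The idea is to mix the frequencies where the score is large into those where the density is small. At a suitable sample size the data then see only the average of the two, and the average carries extra information.

\begin{proof}[Proof of necessity in Theorem \ref{lan}]
Suppose that (A.3) fails on $K$. We identify $u\in\R^p$ with $(u,0)\in\R^{p+1}$. Let $d_N(f;\theta,u)$ be the total variation distance between $P_{(\theta,0)}$ and $P_{(\theta+u/\sqrt N,0)}$ for the family $f$. Let $\chi(x)=2\Phi(\sqrt x/2)-1$, where $\Phi$ is the standard normal distribution function. Locally uniform LAN with Whittle's information implies
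\begin{equation}\label{tvlan}
d_N(f;\theta_N,u_N)-\chi\bigl(u_N^\T\I(\theta_N)u_N\bigr)\to0
\end{equation}
for $\theta_N\in K$ and bounded $u_N$. We construct a rearrangement that violates \eqref{tvlan}.

\emph{Step 1: averaging increases the information.}
For $\theta\in K$ and $u\in\{\pm e_1,\dots,\pm e_p\}$, write
\[
f=f_\theta,\quad h=u^\T h_\theta,\quad E_k=\{2^k<h\le2^{k+1}\},\quad x_k=\int_{E_k}f .
\]
By subadditivity of $\rho_\theta$,
\[
\int_{2^{k_0}}^\infty t\,\rho_\theta\Bigl(\int_{\{h>t\}}f\Bigr)dt\le\frac32\sum_{k\ge k_0}4^k\sum_{j\ge k}\rho_\theta(x_j)\le2\sum_{j\ge k_0}4^j\rho_\theta(x_j).
\]
The set $\{|h_\theta|>t\}$ is covered by the $2p$ sets $\{u^\T h_\theta>t/\sqrt p\}$. Hence there is $\gamma>0$ such that, for every $k_0$, some $\theta\in K$, $u$ and $k_1<\infty$ satisfy
\[
\sum_{k=k_0}^{k_1}4^k\rho_\theta(x_k)\ge\gamma .
\]
From now on, indices run from $k_0$ to $k_1$. Put
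\[
S_k=S_\theta(x_k)\setminus\bigcup_{j>k}S_\theta(x_j),\qquad S_k'=S_k\cap\{|h|\le2^{k-1}\},\qquad U=\bigcup_k(E_k\cup S_k).
\]
The $S_k$ are disjoint, $\int_{S_k}f\le x_k$, and $\sum_{j\ge k}|S_j|\ge\rho_\theta(x_k)$. Consequently
\begin{equation}\label{mass}
\sum_k4^k|S_k|\ge\frac34\gamma,\qquad \sum_k4^k|S_k'|\ge\frac34\gamma-4\int_Uh^2 .
\end{equation}
We have $\int_{\{h>2^{k_0}\}}f\le2^{-k_0}\|\nabla f_\theta\|_1\le C2^{-k_0}$, and so $|U|\le2\rho_\theta(C2^{-k_0})$. This tends to $0$ as $k_0\to\infty$, uniformly on $K$. Indeed, use \eqref{rho} and $|\{f_\theta<y\}|\le\int2y/(y+f_\theta)$; the last integral tends to $0$ uniformly on $K$ as $y\to0$, by Dini's theorem. Since $\{h_\theta:\theta\in K\}$ is compact in $L^2$, also $\int_Uh^2\to0$ uniformly.

By Lyapunov's convexity theorem, there is a symmetric set $V_0$ that carries exactly half of the integral of each of $1$, $f$ and $fh$ over each of the sets $E_k$ and $S_k'$. The sets
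\[
G_k=(E_k\cap V_0)\cup(S_k'\setminus V_0)
\]
are disjoint and symmetric. They satisfy
\[
|G_k|\ge\tfrac12|S_k'|,\qquad\int_{G_k}f\le x_k,\qquad\int_{G_k}fh\ge\tfrac12(2^k-2^{k-1})x_k=2^{k-2}x_k .
\]
Discard those that are null. For every $\theta'\in\Theta$, let $\tilde f_{\theta'}$ be obtained by replacing $f_{\theta'}$ on each $G_k$ by its average over $G_k$. The family $\tilde f$ satisfies (A.1), and its scores lie in $L^2$. Its score $\tilde h$ at $\theta$ in the direction $u$ is at least $2^{k-2}$ on $G_k$, and equals $h$ off $\bigcup G_k$. By \eqref{mass}, for large $k_0$,
\[
\int\tilde h^2-\int h^2\ge\frac1{32}\Bigl(\frac34\gamma-4\int_Uh^2\Bigr)-\int_Uh^2\ge\frac\gamma{50}.
\]
So its information matrix satisfies $u^\T\tilde\I(\theta)u\ge u^\T\I(\theta)u+\gamma/100$, while $|\bigcup G_k|$ is as small as we wish.

\emph{Step 2: one rearrangement separates two laws.}
Apply Lemmas \ref{avg} and \ref{clt} to the family $\tilde f$ at level $m$. The vector $\sqrt N(Y_b-\mu^N(1_{B_b},\theta))_b$ has normal limits under $\theta$ and under $\theta+u/\sqrt N$, with the same covariance. The squared Mahalanobis distance between these limits is $u^\T\tilde\I_m(\theta)u$. Testing with a half-space, and then letting $m\to\infty$ by Lemma \ref{sep}(a), gives
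\[
\liminf_Nd_N(\tilde f;\theta,u)\ge\chi\bigl(u^\T\tilde\I(\theta)u\bigr).
\]
The matrix $\I$ is bounded on $K$ and $\chi$ is strictly increasing. So there is $\beta>0$, depending only on $\gamma$ and that bound, such that for all large $N$
\begin{equation}\label{gap}
d_N(\tilde f;\theta,u)>\chi\bigl(u^\T\I(\theta)u\bigr)+\beta .
\end{equation}
Fix such an $N$, as large as we wish.

Each set $G_k\cap(0,\pi)$ is a nonatomic Lebesgue space, so it carries a mixing measure-preserving map. Combine these maps, extend them oddly, and use the identity off $\bigcup G_k$. This gives a rearrangement $\pi_0$. By mixing, every Fourier coefficient of $f_{\theta'}\circ\pi_0^j$ tends to that of $\tilde f_{\theta'}$ as $j\to\infty$. For fixed $N$, the distance $d_N$ is a continuous function of finitely many such coefficients. Hence \eqref{gap} holds with $f\circ\pi_0^j$ in place of $\tilde f$, for large $j$.

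\emph{Step 3: iteration.}
Steps 1 and 2 apply to every rearranged family, with the same $\gamma$ and $\beta$. Starting from the identity $\tau_0$, we obtain rearrangements $\tau_n$, points $\theta_n\in K$, unit vectors $u_n$ and integers $N_n\uparrow\infty$ such that
\begin{equation}\label{gapn}
d_{N_n}(f\circ\tau_n;\theta_n,u_n)>\chi\bigl(u_n^\T\I(\theta_n)u_n\bigr)+\beta .
\end{equation}
Here $\tau_{n+1}$ is $\tau_n$ composed with the map from Step 2 for the family $f\circ\tau_n$. It agrees with $\tau_n$ off a set of measure at most $\varepsilon_n$, and we may prescribe $\varepsilon_n>0$ after $N_n$ has been chosen.

If two rearrangements agree off a set of measure $\varepsilon$, the Fourier coefficients of the corresponding densities differ by at most $2\sup_{|E|\le\varepsilon}\int_E\bar f$. This bound tends to $0$ with $\varepsilon$. So there is $\varepsilon_n'>0$ such that \eqref{gapn} persists for every rearrangement that agrees with $\tau_n$ off a set of measure $\varepsilon_n'$. Choose $\varepsilon_n=2^{-n}\min_{1\le i\le n}\varepsilon_i'$.

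By the Borel--Cantelli lemma, $\tau_n(\lambda)$ is eventually constant for a.e.\ $\lambda$. The limit $\tau$ is a rearrangement, and it agrees with $\tau_n$ off a set of measure at most $\sum_{j\ge n}\varepsilon_j\le\varepsilon_n'$. Thus $f\circ\tau$ satisfies \eqref{gapn} for every $n$, which contradicts \eqref{tvlan}.
\end{proof}

\begin{rem}\rm
Theorem \ref{lan} does not say that every model violating (A.3) fails to be LAN, since a favorable arrangement of frequencies may help. It says that (A.3) is the weakest sufficient condition that is invariant under rearrangement.
\end{rem}

\end{document}
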